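\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Disk}{\mathbb{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calIC}{\mathcal{IC}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bpsi}{\overline{\psi}}
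\newcommand{\coverbox}{\draw (-0.8,0) rectangle (0.8,0.6);
\node at (0,0.3) {$\widetilde D$};
\draw (-0.6,0) -- (-0.6,-0.3) -- (0.6,-0.3) -- (0.6,0);}

\begin{document}

\title[Edge slides and the $2$-torsion of homology cylinders]{Edge slides
and the $2$-torsion of\\ the Lie algebra of homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric claspers define $2$-torsion classes in the odd-degree part of the
Lie algebra of homology cylinders. Faes, Massuyeau and Sato have computed
the reduction modulo $1$ of the LMO homomorphism on these classes, as a map
of $\Sp$-modules. We give a short proof of their formula which uses no
computation of the LMO functor, only its universality. The formula is one
half of an integral identity between homology cylinders, which we obtain by
sliding one edge of a clasper in two opposite directions.
\end{abstract}

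\maketitle

{\small \tableofcontents}

\section{Introduction}

Fix a compact connected oriented surface $\Sigma$ with one boundary
component, and let $\omega$ be the intersection form on
$H:=H_1(\Sigma;\Z)$. The cobordisms from $\Sigma$ to itself which homology
does not distinguish from $U:=\Sigma\times[-1,1]$ are the \emph{homology
cylinders}. They form a monoid $\calIC$, which Goussarov \cite{Gou99} and
Habiro \cite{Hab00} filtered by submonoids $Y_k\calIC$: an element of
$Y_k\calIC$ is reached from $U$ by surgeries along connected graph claspers
with $k$ nodes. The quotients $Y_k\calIC/Y_{k+1}$ are $\Sp(H)$-modules, and
their direct sum is the \emph{Lie algebra of homology cylinders}. The survey
\cite{HM12} contains the background that we need.

Over $\Q$, the LMO homomorphism $Z^<$ identifies this Lie algebra with a Lie
algebra $\calA^{<,c}(H)\otimes\Q$ of Jacobi diagrams \cite{CHM08,HM09}. The
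torsion is much less understood. It is known in degree one \cite{MM03}, and
the role of symmetric trees was brought out by Levine \cite{Lev06} and by
Conant, Schneiderman and Teichner \cite{CST16}. Nozaki, Sato and Suzuki
\cite{NSS22a} detected torsion in degree $k$ by reducing modulo $1$ the
degree $k+1$ part of the LMO functor. For $Z^<$, this reduction is denoted
by $\zeta^<_{k+1}$.

Faes, Massuyeau and Sato \cite{FMS26} have recently taken the symplectic
action into account. They introduce a module $\calB^<_n(P^{(2)})$ of beaded
rooted Jacobi diagrams $D$. Surgery along a symmetric clasper modeled on the
double cover of $D$ gives a class $\Psi(D)$ in
$$
\calT:=\Tors_2\big(Y_{2n+1}\calIC/Y_{2n+2}\big),
$$
and the same cover yields explicit diagrams $D_{++}$ and $D_+^i$ of degree
$2n+2$, where $i$ runs over the legs of $D$ other than the root (see
\S\ref{subsec:beaded}). Our purpose is to reprove their main result
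\cite[Th.~A]{FMS26}.

\medskip\noindent
\textbf{Theorem A.} (See Proposition~\ref{prop:Psi}, Theorem~\ref{th:main}
and Corollary~\ref{cor:main}.)
\emph{Let $n>0$. The class $\Psi(D)$ and the formula
$\Delta(D):=\frac12\big(D_{++}+\sum_i D_+^i\big)$ define homomorphisms, and}
\begin{equation}\label{eq:triangle}
\xymatrix{
\calB^<_n(P^{(2)}) \ar[d]_-{\Psi} \ar[drr]^-{\Delta} && \\
\calT \ar[rr]_-{\zeta^<_{2n+2}} &&
\Tors_2\big(\calA^{<,c}_{2n+2}(H)\otimes\Q/\Z\big)
}
\end{equation}
\emph{is a commutative diagram of $\Sp(H)$-modules. In particular,
$\zeta^<_{2n+2}$ maps the $\Sp(H)$-submodule $\Img\Psi$ of $\calT$ onto
$\Img\Delta$, and it maps $\calT$ onto an $\Sp(H)$-module containing
$\Img\Delta$.}

\medskip
The last sentence is worded differently in \cite{FMS26}, where the
$\Sp(H)$-module $\calT$ is said to surject onto $\Img\Delta$, as a direct
consequence of \eqref{eq:triangle}. What follows from \eqref{eq:triangle} is
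the statement above, together with a surjection $\calT\to\Img\Delta$ of
abelian groups. The latter can be taken equivariant whenever $\Psi$ is onto,
as it is for $n=1$ by \cite[Th.~D]{FMS26}. For general $n$ we know of no
argument that makes it equivariant, and we do not claim this.

The proof in \cite{FMS26} starts from the formula of
\cite[Th.~1.1]{NSS22a} for the subleading term of the LMO functor under
clasper surgery, which rests on explicit values of that functor. By means of
symplectic expansions, this formula is recast as an operator $\delta^<$ on
all Jacobi diagrams. The operator is checked against each defining relation,
and is then evaluated on symmetric diagrams, where the expansion drops out.
We use neither that formula, nor expansions, nor $\delta^<$. Indeed, if $M$
represents a $2$-torsion class, then $2(M-U)$ lies one step deeper in the
Goussarov--Habiro filtration $(F_d)_d$ of $\Z[\calIC]$. So
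$Z^<_{2n+2}(M)$ is half of a \emph{leading} term, and leading terms are
given by the universality of $Z^<$. Thus Theorem~A follows from a statement
which mentions no invariant. Here $\bpsi$ is the usual surgery map from
Jacobi diagrams of degree $d$ to $F_d/F_{d+1}$.

\medskip\noindent
\textbf{Theorem B.} (See Theorem~\ref{th:double}.)
\emph{If $M$ represents $\Psi(D)$, then}
$$
2(M-U)\equiv\bpsi\Big(D_{++}+\sum_i D_+^i\Big)
\quad \mod\ 2F_{2n+2}+F_{2n+3}.
$$

\medskip
To prove this, we remove the root of the symmetric clasper and let the edge
which carried it wind around the root leaf instead. If $t$ stands for one
turn, then $M-U$ becomes $t-1$, and we write
$$
2(t-1)=(t+t^{-1}-2)+(t-t^{-1}).
$$
The first bracket is a second difference, which gives the two root legs of
$D_{++}$. The second bracket would vanish if the symmetry of the diagram
were realized by an isotopy. A half-turn realizes it up to one slide for
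each pair of twin leaves, and these slides give the $D_+^i$.

The closest earlier work on Theorem~B is \cite{NSS22b}. There, refined AS
and STU relations in $Y_k\calIC/Y_{k+2}$ are derived with the zip
construction, and they are used to show that $Y_3\calIC/Y_5$ is
torsion-free. So the idea of following twice a torsion class into the next
degree is not ours, and our second difference takes the place of their
refined AS relation. That an edge slide creates a leg is classical
\cite{GGP01}, and the reading of $t$ as a series of legs comes from the hair
map \cite{GK04}. The definitions of \S\ref{subsec:beaded}, and the
cancellations which show that $\Psi$ is well-defined, are those of
\cite{FMS26}. We carry out these cancellations once, on diagrams.

In \S\ref{sec:slides} we recall the standard clasper calculus and prove a
lemma on edge slides. Theorem~B is proved in \S\ref{sec:symmetric}, and
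Theorem~A is deduced in \S\ref{sec:LMO}.

\medskip\noindent
\textbf{Conventions.}
We write $\Z_2:=\Z/2\Z$, and $\Tors_2$ for the subgroup of elements killed
by $2$. Braces denote equivalence classes. The \emph{degree} of a Jacobi
diagram (resp.\ of a clasper) is its number of trivalent vertices (resp.\ of
nodes). Univalent vertices of diagrams are called \emph{legs}, and the word
\emph{leaf} is kept for claspers. \hfill $\blacksquare$

\section{The surgery map and edge slides}
\label{sec:slides}

This section fixes the notation, lists the facts of clasper calculus that we
quote, and computes the effect of one or two edge slides.

\subsection{Jacobi diagrams}

For $d\geq2$, the abelian group $\calA^{<,c}_d(H)$ is generated by the
connected Jacobi diagrams of degree $d$ whose legs are colored by $H$ and
totally ordered. The relations are AS, IHX, multilinearity, and the
\emph{STU-like} relation: a diagram with consecutive legs colored $x<y$,
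minus the same diagram with these two legs in the opposite order, equals
$\omega(x,y)$ times the diagram in which they are glued together. A
\emph{bubble} is a pair of vertices joined by two edges. The following facts
are well known.

\begin{lemma}\label{lem:diagrams}
In $\calA^{<,c}_d(H)$ with $d\geq3$, a diagram is zero if it has a looped
edge or exactly one leg, and it is divisible by $2$ if it has a bubble.
\end{lemma}

\begin{proof}
We use IHX in the form of Kirchhoff's law \cite[\S5.2.7]{CDM12}: if a part
$R$ of a diagram contains no leg, then the attachments of a given free end
to the edges leaving $R$ sum to zero. If $R$ is a loop, only one edge leaves
it, and the first claim follows. Next, let $v$ be the vertex adjacent to a
unique leg, let $e',e''$ be its other edges, and let $R$ be the rest of the
diagram. View $v$ as the attachment of an end of $e''$ to $e'$. The law
moves this end onto $e''$ itself, which creates a looped edge. Finally,
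given a bubble, push a neighboring vertex into it. This gives two terms,
which are equal by two applications of AS.
\end{proof}

\subsection{Claspers}

A graph clasper is \emph{allowable} if each of its components has a node.
For such a clasper $G$ in $U$, we put
$$
[G]:=\sum_{G'\subset G}(-1)^{|G\setminus G'|}\,U_{G'}\ \in\Z[\calIC],
$$
where $G'$ runs over the unions of components of $G$ and
$|G\setminus G'|$ counts the omitted ones. So $[G]=U_G-U$ if $G$ is
connected. The brackets of degree $d$, formed in all homology cylinders,
span the term $F_d$ of the \emph{Goussarov--Habiro filtration}. We have
$F_iF_j\subset F_{i+j}$, so that $M\mapsto M-U$ induces a homomorphism
$Y_d\calIC/Y_{d+1}\to F_d/F_{d+1}$.

We quote four standard facts, in which $G$ is allowable of degree $d$.
\begin{itemize}
\item[(C1)] \emph{Cutting} an edge, that is, inserting a small Hopf link of
two leaves, does not change the surgery \cite[Move~2]{Hab00}. A component
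can be erased if it has a \emph{trivial} leaf, that is, a $0$-framed leaf
bounding a disk otherwise disjoint from $G$ \cite[Lemma~2.2]{GGP01}. Hence
$[G]=0$ if $G$ has a trivial leaf, and $[G]$ is unchanged when an edge
between two nodes is cut.
\item[(C2)] Modulo $F_{d+1}$, the bracket $[G]$ depends only on the abstract
surface of $G$ and on the position of its leaves, and a half-twist in an
edge changes its sign \cite[\S4.1]{GGP01}.
\item[(C3)] Let $G'$ differ from $G$ by a crossing change between two
leaves, and let $G''$ be obtained by deleting these leaves and joining their
edges. Then $[G]-[G']\equiv\pm[G'']$ modulo $F_{d+1}$
\cite[Cor.~4.3]{GGP01}. If $G$ is connected and $d\geq2$, the same relation
holds in $Y_d\calIC/Y_{d+1}$; see \cite[Lemma~2.6]{Mei06} and
\cite[App.~E]{Oht02}.
\item[(C4)] Thicken a connected diagram $J$ of degree $d\geq2$ to an
oriented surface $S(J)$, with an annulus at each leg. Embed it in $U$ so
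that the annuli represent the colors and lie in disjoint horizontal slices,
ordered like the legs. Surgery along this clasper defines a surjective
$\Sp(H)$-homomorphism $\psi:\calA^{<,c}_d(H)\to Y_d\calIC/Y_{d+1}$; see
\cite[\S8.5]{Hab00} and \cite[Th.~6.5]{HM12}.
\end{itemize}
We write $\bpsi:\calA^{<,c}_d(H)\to F_d/F_{d+1}$ for $\psi$ followed by
$M\mapsto M-U$. If a leaf of $G$ is a small $0$-framed meridian of another
one, a crossing change makes it trivial. So $[G]\equiv\pm[G'']$ modulo
$F_{d+1}$ by (C1) and (C3). We call this the \emph{meridian rule}.

Let $P^{(2)}$ be the first homology group, with coefficients in $\Z_2$, of
the unit tangent bundle of $\Sigma$. Following Johnson \cite{Joh80}, we
write its elements as pairs $c=(\bar c,\fr c)\in(H\otimes\Z_2)\times\Z_2$,
with the addition
\begin{equation}\label{eq:P}
(x,a)+(y,b)=\big(x+y,\ a+b+\omega(x,y)\big).
\end{equation}
The group $\Sp(H)$ acts on the first coordinate, and the class of the fiber
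is $s:=(0,1)$. The \emph{type} of a framed oriented knot $K\subset U$ is the
pair formed by its homology class and its framing number, both modulo $2$.
Here the framing number is the algebraic number of crossings of $K$ over its
parallel, in a projection to $\Sigma$.

Two consecutive legs of a diagram may be marked with the symbol
\begin{equation}\label{eq:parallel}
c\parallel c\ :=\ (\text{both legs colored }x)
\ +\ \fr(c)\cdot(\text{the two legs glued together}),
\end{equation}
where $x\in H$ is a chosen lift of $\bar c$ and $\fr(c)$ is read in
$\{0,1\}$. Several such symbols are expanded multilinearly.

\begin{lemma}\label{lem:parallel}
Let $G$ be an embedding of $S(J)$, where $J$ is connected of degree
$d\geq2$. Assume that its leaves lie in disjoint horizontal slices, each
containing either one leaf or two parallel copies of a framed oriented knot.
Order the legs of $J$ by height, color the single ones by their homology
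classes, and mark each pair with $c\parallel c$, where $c$ is the type of
the knot and $x$ is its homology class. Then $\{U_G\}$ is the image under
$\psi$ of the resulting sum of diagrams, after its coefficients have been
changed by even integers.
\end{lemma}

\begin{proof}
In each pair, put the first copy below the second one by changing the
crossings where it passes over. The number of these crossings is $\fr(c)$
modulo $2$. Apply (C3) to each of them, and then (C4).
\end{proof}

\subsection{Sliding an edge}

Let $K$ be a framed knot disjoint from a clasper $G$, and joined by a band
to an edge of $G$. To \emph{slide} the edge along $K$ is to replace it by
its band sum with $K$. This takes place in a solid torus $N$ with core $K$,
the \emph{support}, which meets $G$ in a segment of the edge. We may view
$N$ as the exterior of an unknotted arc $h$ in a ball, with $K$ as a
$0$-framed meridian of $h$. Then the slide is a crossing change between the
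edge and $h$. Note that a crossing change between two edges is a slide along
a small meridian of an edge, and that a full twist of an edge is a slide
along a small $(\pm1)$-framed unknot.

The next lemma is a version of the move behind \cite[Cor.~4.2]{GGP01}. We
need it as an exact identity, so that it can be applied twice.

\begin{lemma}\label{lem:slide}
Let $G'$ be obtained from an allowable clasper $G$ by sliding along $K$ an
edge which ends at a leaf $L$. There is a $Y$-graph $T$, whose leaves are
$K$, a parallel of $L$ and a small $0$-framed meridian of $L$, such that
$$
[G']-[G]=[G\cup T].
$$
It lies in a thin neighborhood of the union of $N$, of $L$ and of the part
of the edge between them, and it depends only on what happens in this
neighborhood.
\end{lemma}

\begin{proof}
Cut the edge inside $N$ by a Hopf link $\alpha\cup\beta$, with $\beta$ on
the side of $L$. The slide moves the clasp of $\alpha$ and $\beta$ from one
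side of $h$ to the other. Regard $\alpha,h,\beta$ locally as the three
strands of a braid. The two positions are then
$\sigma_2\sigma_1^2\sigma_2^{-1}$ and $\sigma_2^{-1}\sigma_1^2\sigma_2$, and
the braid relation gives
$$
\big(\sigma_2\sigma_1^2\sigma_2^{-1}\big)
\big(\sigma_2^{-1}\sigma_1^2\sigma_2\big)^{-1}
=(\sigma_2\sigma_1)\,(\sigma_1\sigma_2^{-1})^3\,(\sigma_2\sigma_1)^{-1}.
$$
This is a conjugate of the Borromean braid. Hence the slide has the same
effect as the surgery along a $Y$-graph in $N$ whose leaves are small
$0$-framed meridians of $\alpha$, $h$ and $\beta$
\cite[Lemma~2.1]{GGP01}.

Now undo the cut, by doing the surgery along the basic clasper with leaves
$\beta$ and $L$. This band-sums every strand through the disk of $\beta$
with a parallel of $L$ \cite[Prop.~2.2]{Hab00}. So $\alpha$ becomes $L$, its
meridian becomes a meridian of $L$, and the meridian of $\beta$ becomes a
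parallel of $L$. We obtain $G\cup T$, with $T$ as described.

Thus, in each term of the bracket which involves the component of $L$,
adding $T$ amounts to doing the slide. In each of the other terms $T$ has a
trivial leaf, and adding it has no effect. The identity follows.
\end{proof}

\begin{corollary}\label{cor:differences}
Let $W$ be a connected clasper of degree $d\geq2$. Consider two slides with
disjoint supports, the first one on an edge between two nodes. Let
$W^1,W^2,W^{12}$ result from the first slide, from the second, and from
both. Let $W^+$ be obtained from $W$ by adding the knot of the first slide
as a leaf, attached to a new node on the slid edge, and let $W^{++}$ be
obtained by doing so for both slides. Then
\begin{align}
U_{W^1}-U_W&\equiv\pm[W^+] &&\mod F_{d+2},\label{eq:first}\\
U_{W^{12}}-U_{W^1}-U_{W^2}+U_W&\equiv\pm[W^{++}] &&\mod F_{d+3}.
\label{eq:second}
\end{align}
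\end{corollary}

\begin{proof}
Cut each slid edge which joins two nodes. If the two slides are on the same
edge, cut it only once, between the supports. The clasper remains allowable,
and the slides are now on edges which end at two distinct leaves $L_1,L_2$.
By Lemma~\ref{lem:slide}, the left-hand side of \eqref{eq:first} is
$[W\cup T_1]$, and that of \eqref{eq:second} is
$$
[W^2\cup T_1]-[W\cup T_1]=[W\cup T_1\cup T_2].
$$
Apply the meridian rule to $L_j$ and to its meridian in $T_j$. The node of
$T_j$ is thereby inserted in the slid edge, and the parallel of $L_j$ takes
the place of $L_j$. Undoing the cuts by (C2) and (C1), we find $W^+$ and
$W^{++}$.
\end{proof}

\section{Symmetric claspers}
\label{sec:symmetric}

From now on, $n>0$ and $k:=2n+1$. We define the map $\Psi$ and prove
Theorem~B.

\subsection{Beaded rooted Jacobi diagrams}
\label{subsec:beaded}

A generator of $\calB^<_n(P^{(2)})$ is a connected Jacobi diagram $D$ of
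degree $n$, with the following data:
\begin{itemize}
\item a homomorphism $H_1(D)\to\Z_2$, which is drawn with beads in
\cite{FMS26};
\item a numbering $0,1,\dots,\ell$ of its legs, the leg $0$ being the
\emph{root};
\item colors $c_0,\dots,c_\ell\in P^{(2)}$ on these legs.
\end{itemize}
The relations are AS, IHX, multilinearity, the vanishing of a diagram with a
looped edge on which the homomorphism is trivial, and two more. The
\emph{BSTU-like} relation says that exchanging the order of two consecutive
legs $i,i+1\geq1$ changes $D$ by $\omega(\bar c_i,\bar c_{i+1})$ times the
sum of two diagrams. These are obtained by gluing the two legs and extending
the homomorphism in the two possible ways. The \emph{fully-special} relation
says that $D=0$ if $c_0=s$ or if $c_1=\dots=c_\ell=s$.

The homomorphism defines a double cover $\widetilde D$ of $D$, with deck
involution $\tau$. Each leg $i\geq1$ lifts to two \emph{twin} legs $i',i''$.
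Glue the two lifts of the root to each other. This gives a connected diagram
$\overline D$ of degree $2n$, with a \emph{central edge} $e$ which joins two
trivalent vertices and is reversed by $\tau$. We define
$$
D_+:=\begin{tikzpicture}[thick,baseline=0.2cm]
\coverbox
\draw (0,-0.3) -- (0,-0.7) node[below] {$c_0$};
\draw (-0.3,0.6) -- (-0.3,1) (0.3,0.6) -- (0.3,1);
\node[above] at (0,1) {$c_i\parallel c_i$};
\end{tikzpicture}\ ,
\qquad
D_{++}:=\begin{tikzpicture}[thick,baseline=0.2cm]
\coverbox
\draw (-0.3,-0.3) -- (-0.3,-0.7) node[below] {$c_0$};
\draw (0.3,-0.3) -- (0.3,-0.7) node[below] {$c_0$};
\draw (-0.3,0.6) -- (-0.3,1) (0.3,0.6) -- (0.3,1);
\node[above] at (0,1) {$c_i\parallel c_i$};
\end{tikzpicture}\ ,
\qquad
D_+^i:=\begin{tikzpicture}[thick,baseline=0.2cm]
\coverbox
\draw (0,-0.3) -- (0,-0.7) node[below] {$c_0$};
\draw (-0.3,0.6) -- (0,0.85) -- (0.3,0.6);
\draw (0,0.85) -- (0,1.1) node[above] {$c_i$};
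\end{tikzpicture}\ .
$$
In words, $D_+$ and $D_{++}$ are obtained from $\overline D$ by attaching to
$e$ one and two legs colored $c_0$, and by marking every pair of twins with
$c_i\parallel c_i$. For $i\geq1$, the diagram $D_+^i$ is like $D_+$, except
that the twins $i',i''$ meet at a new vertex, which carries a single leg
colored $c_i$. The legs are ordered as in $D$, and a color $c_i$ is read as
a chosen lift of $\bar c_i$ to $H$. The new vertices are oriented
arbitrarily. Expanding \eqref{eq:parallel} in
\begin{equation}\label{eq:Delta}
\Delta(D):=\frac12\Big(D_{++}+\sum_{i=1}^\ell D_+^i\Big)
\ \in\calA^{<,c}_{k+1}(H)\otimes\Q/\Z
\end{equation}
gives the formula of \cite[\S4.4]{FMS26}. That it does not depend on the
lifts will come out of Theorem~\ref{th:main}.

\subsection{The surgery map $\Psi$}

Divide $U$ into horizontal slices numbered from $0$ to $\ell$. In the $i$-th
one, choose a framed oriented knot $K_i$ of type $c_i$ which represents the
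chosen lift of $\bar c_i$. A \emph{symmetric clasper} for $D$ is an
embedding $G$ of the surface of the graph $D_+$, with no twins glued, whose
root leaf is $K_0$ and whose leaves $i',i''$ are two parallel copies of
$K_i$.

\begin{proposition}\label{prop:Psi}
We have $\{U_G\}=\psi(D_+)$, and $\Psi(D):=\{U_G\}$ defines an
$\Sp(H)$-homomorphism $\Psi:\calB^<_n(P^{(2)})\to\calT$.
\end{proposition}

\begin{proof}
The involution $\tau$ extends to the graph $D_+$, and it reverses the cyclic
order only at the vertex which carries the root. So, if $J$ is obtained by
modifying $D_+$ away from this vertex and $\tau J$ by the symmetric
modification, then AS gives
\begin{equation}\label{eq:cancel}
J+\tau J=0.
\end{equation}
Consecutive legs with the same color commute. Therefore every term of $D_+$
is killed by $2$, and Lemma~\ref{lem:parallel} gives $\{U_G\}=\psi(D_+)$. It
remains to see that $D\mapsto D_+$ is independent of the lifts and respects
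the relations. Equivariance is then clear from \eqref{eq:parallel}.

\emph{Lifts and multilinearity.} At the root, $D_+$ is linear in the lift
and killed by $2$, so it is an additive function of $\bar c_0$. At a pair of
twins, write $(x|y)$ for the diagram with $i'<i''$ colored $x,y\in H$, and
$\gamma$ for the diagram where they are glued. By \eqref{eq:cancel} and the
STU-like relation, $(x|y)+(y|x)=\omega(x,y)\gamma$. Hence $q(x):=(x|x)$
satisfies
$$
q(x+y)=q(x)+q(y)+\omega(x,y)\gamma.
$$
As $2\gamma=0$ and $q(2y)=4q(y)=0$, the value $q(x)$ depends only on $x$
modulo $2$. By \eqref{eq:P}, the symbol
$c\parallel c=q(\bar c)+\fr(c)\gamma$ is additive in $c$.

\emph{AS, loops and IHX.} Reversing a vertex of $D$ reverses two vertices of
$D_+$, which leaves $D_+=-D_+$ unchanged. A loop on which the homomorphism
is trivial lifts to loops, and Lemma~\ref{lem:diagrams} applies. An IHX
relation $D=D_1+D_2$ can be applied in both sheets of the cover. This gives
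$(D_1)_++(D_2)_+$ and two mixed terms, which cancel by \eqref{eq:cancel}.

\emph{BSTU-like.} Let $j=i+1$, and let $m$ be the intersection number of the
lifts of $\bar c_i$ and $\bar c_j$. The terms of $D_+$ in which one of these
two pairs is glued do not see the exchange. In the other terms, move
$j',j''$ in front of $i',i''$ with the STU-like relation. The correction is
$m$ times the sum of the four ways of gluing one leg of each pair, plus
$m^2$ times the sum of the two ways of gluing both. The former cancel in
pairs by \eqref{eq:cancel}. The latter come from the two double covers of
the glued diagram, and $m^2\equiv m$ modulo $2$.

\emph{Fully-special.} If $c_0=s$, the root is colored $0$. If
$c_1=\dots=c_\ell=s$, then all twins are glued, so that $D_+$ has a single
leg and Lemma~\ref{lem:diagrams} applies.
\end{proof}

\subsection{Twice a symmetric clasper}

\begin{theorem}\label{th:double}
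If $M\in Y_k\calIC$ represents $\Psi(D)$, then
$$
2(M-U)\equiv\bpsi\Big(D_{++}+\sum_{i=1}^\ell D_+^i\Big)
\quad\mod\ 2F_{k+1}+F_{k+2}.
$$
\end{theorem}

\begin{proof}
We write $\approx$ for congruence modulo $2F_{k+1}+F_{k+2}$. The involution
$\tau$ acts on the surface $S:=S(\overline D)$, preserving its orientation
and turning the band $e$ by $\pi$. We first choose a convenient embedding
$w:S\to U$.

Let $\Disk\subset\mathbb{C}$ be the unit disk. In the $i$-th slice, take a
tubular neighborhood $V_i=(\R/\Z)\times\Disk$ of the framed knot $K_i$,
inside a larger one $V_i'=(\R/\Z)\times2\Disk$. Put
$V:=V_0\cup\dots\cup V_\ell$, and let $\rho(\theta,z):=(\theta,-z)$ be the
half-turn of each $V_i$ about its core. Choose a ball $B$ which meets each
$V_i'$ in a small disk of its boundary, around the point $(0,2\sqrt{-1})$.
We require the following.
\begin{itemize}
\item For $i\geq1$, the leaves $i',i''$ are parallel copies of $K_i$ in
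$V_i$. The edge $e$ crosses $V_0$ as a thin band along the real diameter of
$\{0\}\times\Disk$. On $w^{-1}(V)$, we have $w\circ\tau=\rho\circ w$.
\item Two \emph{arms} reach each $V_i$: the edges of the twin leaves if
$i\geq1$, and the two halves of $e$ if $i=0$. They go from $B$ to the points
$(0,1)$ and $(0,-1)$ through the annulus $\{0\}\times(2\Disk\setminus\Disk)$,
turning about its center by $-\pi/2$ and $+\pi/2$.
\item All the rest of $S$ lies in $B$.
\end{itemize}

Let $f:[-1,1]\to[0,1]$ be non-decreasing and zero near $-1$, with
$f(-t)=1-f(t)$. For $j\in\Z$, define $w_j$ from $w$ by replacing the band
$z\mapsto(0,z)$ in $V_0$ with the spiral
$$
z\longmapsto\big(j\,f(\re z),\,z\big).
$$
Thus $w_0=w$, and the symmetry of $f$ gives
\begin{equation}\label{eq:spiral}
\rho\circ w_j\circ\tau=w_{-j}\quad\text{on }w^{-1}(V).
\end{equation}
The same replacement can be made in any embedding $v:S\to U$ which agrees
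with $w$ in $V$, and we put $X_\pm(v):=U_{v_{\pm1}}-U_{v_0}$.

\smallskip\noindent
\textbf{Step 1: the first difference.}
View $V_0$ as the exterior of a vertical arc $h$ in a ball, with $\re z$ as
the height. The spiral of $w_{\pm1}$ is a full twist around $h$, so it
differs from the diameter by one crossing change with $h$. Hence $w_{\pm1}$
is obtained from $w$ by sliding $e$ along $K_0$, for some framing of this
knot. The framing of a single leaf plays no role in
Lemma~\ref{lem:parallel}. So \eqref{eq:first}, with $d=k-1$, shows that
$X_+(w)\equiv\pm\bpsi(D_+)\equiv\pm(M-U)$ modulo $F_{k+1}$. Therefore
\begin{equation}\label{eq:step1}
2(M-U)\approx\pm2X_+(w).
\end{equation}

\smallskip\noindent
\textbf{Step 2: the second difference.}
Let $e$ wind once around $V_0$ in the half $\{\re z<0\}$, and once backwards
in the half $\{\re z>0\}$. These are two slides with disjoint supports. Up
to isotopy, the first one gives $w_1$, the second one gives $w_{-1}$, and
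together they give back $w_0$. By \eqref{eq:second}, $X_+(w)+X_-(w)$ is
congruent modulo $F_{k+2}$ to $\pm[W^{++}]$, where $W^{++}$ has two new
leaves attached to $e$, which are parallel copies of $K_0$. Apply
Lemma~\ref{lem:parallel}. The terms in which these two are glued have a
bubble, so they are divisible by $2$. We get
\begin{equation}\label{eq:step2}
X_+(w)+X_-(w)\approx\bpsi(D_{++}).
\end{equation}

\smallskip\noindent
\textbf{Step 3: the symmetry.}
Rotate each $V_i$ by $\pi$ about its core, with an angle which decreases to
$0$ across $V_i'\setminus V_i$. Then move the nodes inside $B$, so as to
bring the disk $w(\tau(\nu))$ onto the disk $w(\nu)$ for every node $\nu$.
This isotopy of $U$ ends at a diffeomorphism $\varphi$, and the embedding
$w^*:=\varphi\circ w\circ\tau$ agrees with $w$ on the nodes and in $V$. By
\eqref{eq:spiral}, we have $\varphi\circ w_j\circ\tau=(w^*)_{-j}$. Isotopic
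claspers give the same homology cylinder, so that
$$
X_+(w)=X_-(w^*).
$$

Let us compare $w^*$ with $w$ outside $V$. The two arms at $V_i$, which
turned by $-\pi/2$ and $\pi/2$, now turn by $\pi/2$ and $3\pi/2$:
$$
\begin{tikzpicture}[thick,scale=0.9]
\foreach \pos/\one/\two in {0/-85/85, 4.5/95/265}{
\begin{scope}[xshift=\pos cm]
\draw[thin] (0,0) circle (1.3);
\filldraw[thin,fill=gray!20] (0,0) circle (0.45);
\node at (0,0) {$V_i$};
\draw plot[domain=0:1,samples=50,variable=\t] ({85+(\one)*\t}:{1.3-0.85*\t});
\draw plot[domain=0:1,samples=50,variable=\t] ({95+(\two)*\t}:{1.3-0.85*\t});
\node at (0,1.55) {$B$};
\end{scope}}
\draw[->] (1.7,0) -- (2.8,0) node[midway,above] {$\varphi$};
\end{tikzpicture}
$$
Thus one arm of $w^*$ follows the corresponding arm of $w$, and the other
one differs from it by a meridian $\mu_i$ of $V_i$. Since $B$ is simply
connected, this is the only difference between the edges of $w$ and those of
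$w^*$, up to homotopy in $U\setminus V$ relative to their ends. Two
embeddings of a band which agree at both ends cannot differ by a half-twist.
Consequently, one passes from $w$ to $w^*$ by isotopies and by the following
slides, all supported outside $V$:
\begin{itemize}
\item[(a)] crossing changes between edges, and full twists of edges;
\item[(b)] one slide of a half of $e$ along $\mu_0$;
\item[(c)] for each $i\geq1$, one slide along $\mu_i$ of the edge of one of
the twins, say $i'$.
\end{itemize}
By \eqref{eq:second}, each of these slides changes $X_-$ by $\pm[W^{++}]$
modulo $F_{k+2}$. Here $W^{++}$ has the root leaf $K_0$ attached to $e$, and
a second new leaf, namely the knot of the slide, attached to the slid edge.
We evaluate $[W^{++}]$ with Lemma~\ref{lem:parallel}.

In case (a), the second leaf is an unknot split from the other leaves. It
gives a leg colored $0$, so there is no contribution. In case (b), it is a
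meridian of the root leaf. The meridian rule produces a bubble on $e$, so
the contribution is divisible by $2$. In case (c), it encircles the twin
leaves $i'$ and $i''$, and two crossing changes split it off. By (C3), the
contribution is the sum, up to signs, of two terms, in which the new edge is
joined to the edge of $i'$ or to that of $i''$. The first term has a looped
edge, and the second one is $D_+^i$. Hence
\begin{equation}\label{eq:step3}
X_+(w)-X_-(w)=X_-(w^*)-X_-(w)\approx\sum_{i=1}^\ell\bpsi(D_+^i).
\end{equation}

Adding \eqref{eq:step2} and \eqref{eq:step3} gives $2X_+(w)$, and the
theorem follows from \eqref{eq:step1}.
\end{proof}

\section{The LMO homomorphism modulo $1$}
\label{sec:LMO}

It remains to divide Theorem~\ref{th:double} by $2$. The LMO homomorphism
$Z^<$ takes values in the degree-completion of $\calA^<(H)\otimes\Q$, where
$\calA^<(H)$ is the analogue of $\calA^{<,c}(H)$ for diagrams which need not
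be connected. Let $\Lambda_d$ be the lattice spanned by the diagrams of
degree $d$. The only property of $Z^<$ that we use is its universality; see
\cite[Th.~7.11, Cor.~8.6]{CHM08} and \cite[\S2.3]{HM09}. For $d\geq2$, the
degree $d$ part $Z^<_d$, extended linearly to $\Z[\calIC]$, satisfies
\begin{equation}\label{eq:universal}
Z^<_d(U)=0,\quad Z^<_d(F_{d+1})=0,\quad Z^<_d(F_d)\subset\Lambda_d,
\quad Z^<_d\circ\bpsi=\operatorname{id}\otimes1.
\end{equation}
It follows that $\zeta^<_{k+1}(\{M\}):=Z^<_{k+1}(M-U)\bmod\Lambda_{k+1}$ is
a homomorphism from $Y_k\calIC/Y_{k+1}$ to
$\calA^<_{k+1}(H)\otimes\Q/\Z$. The latter group contains
$\calA^{<,c}_{k+1}(H)\otimes\Q/\Z$. Indeed, the isomorphism of
\cite[Lemma~8.4]{CHM08} with unordered diagrams, and its inverse, have
integral coefficients and preserve connectedness.

\begin{theorem}\label{th:main}
Formula \eqref{eq:Delta} defines a homomorphism $\Delta$ on
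$\calB^<_n(P^{(2)})$, and \eqref{eq:triangle} is a commutative diagram of
$\Sp(H)$-modules.
\end{theorem}

\begin{proof}
Let $\{M\}\in\calT$. Then $M^2\in Y_{k+1}\calIC$, so that
$\{M^2\}=\psi(x)$ for some $x\in\calA^{<,c}_{k+1}(H)$. We have
$M^2-U=2(M-U)+(M-U)^2$, and the last term lies in $F_{2k}\subset F_{k+2}$.
By \eqref{eq:universal}, we get $\zeta^<_{k+1}(\{M\})=x/2$. The mapping
class group acts on $\calIC$ by automorphisms, and $\psi$ is equivariant.
Hence $\zeta^<_{k+1}$ is $\Sp(H)$-equivariant on all of $\calT$, with values
in $\Tors_2\big(\calA^{<,c}_{k+1}(H)\otimes\Q/\Z\big)$.

Now let $M$ represent $\Psi(D)$, and apply $Z^<_{k+1}$ to
Theorem~\ref{th:double}. By \eqref{eq:universal},
$$
2\,Z^<_{k+1}(M-U)\equiv D_{++}+\sum_{i=1}^\ell D_+^i
\quad\mod\ 2\Lambda_{k+1}.
$$
Dividing by $2$, we obtain $\zeta^<_{k+1}(\Psi(D))=\Delta(D)$, for any
choice of the lifts in \eqref{eq:Delta}. So $\Delta$ is the composition
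$\zeta^<_{k+1}\circ\Psi$. In particular it is well-defined and
$\Sp(H)$-equivariant, by Proposition~\ref{prop:Psi}.
\end{proof}

\begin{corollary}\label{cor:main}
The map $\zeta^<_{2n+2}$ gives surjections of $\Sp(H)$-modules
$\Img\Psi\to\Img\Delta$ and
$\calT\to\zeta^<_{2n+2}(\calT)\supset\Img\Delta$. As an abelian group,
$\calT$ surjects onto $\Img\Delta$.
\end{corollary}

\begin{proof}
The first sentence is immediate from \eqref{eq:triangle}. For the second
one, note that $\Img\Psi$ is a direct summand of the $\Z_2$-vector space
$\calT$.
\end{proof}

\begin{remark}
Theorem~\ref{th:main} holds for every invariant which satisfies
\eqref{eq:universal}. In particular, the associator need not be even, as it
is in \cite{FMS26}. The formula $\zeta^<_{k+1}(\{M\})=x/2$ also shows that
$\zeta^<_{k+1}$ is independent of the choices made in constructing the LMO
functor on the whole of $\calT$, and not only on $\Img\Psi$.
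\hfill $\blacksquare$
\end{remark}

\end{document}
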